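\RequirePackage{amsmath}
\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Synchronizing Automata\\with Images That Are Hard to Extend}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We disprove the image-extension conjecture of Kisielewicz and Szyku{\l}a,
which was proposed as a route to a quadratic bound in the \v{C}ern\'y problem.
We construct strongly connected synchronizing binary automata with $n$ states
in which, for $\varOmega(n)$ different cardinalities, some image of the state
set needs a word of length $\varOmega(n^2)$ to be extended at all. Hence the
extension method cannot give a subcubic bound by estimating its steps one at a
time, even if it is restricted to images and the estimates depend on the
cardinality. The quadratic order is optimal unless the \v{C}ern\'y conjecture
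is false.

We also show that such images need not be rare. For every $\varepsilon>0$
there is a binary series in which all but an $\varepsilon$-fraction of the
largest proper images require extending words of quadratic length.
\end{abstract}


\section{Introduction}

By an \emph{automaton} we mean a complete deterministic automaton
$\mathcal{A}=(Q,\Sigma,\delta)$, and we write $n=|Q|$. For a state $q$, a set
$S\subseteq Q$ and a word $w\in\Sigma^*$, we put $qw=\delta(q,w)$,
$Sw=\{qw\mid q\in S\}$ and $Sw^{-1}=\{q\in Q\mid qw\in S\}$. An \emph{image}
is a set of the form $Qw$, and it is \emph{proper} if it differs from $Q$.
A word $w$ with $|Qw|=1$ is a \emph{reset word}. If there is one, then
$\mathcal{A}$ is \emph{synchronizing}, and the least length of such a word is
its \emph{reset length}. An automaton is synchronizing if and only if every
two states can be \emph{merged}, that is, mapped to one state by some word.

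The \v{C}ern\'y conjecture~\cite{Cerny} says that the reset length never
exceeds $(n-1)^2$. The published general bounds are cubic. The leading
coefficient $1/6$ of Pin and Frankl~\cite{Frankl,Pin} was lowered by
Szyku{\l}a~\cite{Szykula2018} and then by Shitov~\cite{Shitov}, to about
$0.1654$. See~\cite{Szykula2026,Volkov} for surveys.

Quadratic bounds for special classes usually come from the \emph{extension
method}. A word $u$ \emph{extends} $S$ if $|Su^{-1}|>|S|$, and $S$ is
\emph{$t$-extendable} if some word of length at most $t$ extends it. One
builds a reset word from right to left by extending a singleton until all of
$Q$ is reached. This works for Eulerian automata~\cite{Kari}, for automata
with a transitive permutation group whose letters have images of size at
least $n-1$~\cite{Zhu2024}, and, in a relative form, for one-cluster
automata~\cite{Zhu2026}.

For general automata the method meets obstacles. Berlinkov~\cite{Berlinkov}
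found subsets that need $2n-3$ letters, and Kisielewicz and
Szyku{\l}a~\cite{KS} found subsets that need $n^2/4+O(n)$ letters. The latter
authors pointed out that their subsets are not images, and that a reset word
can be built by extending images only. This led them to the following
statement, which would imply a quadratic bound on the reset length.

\begin{conjecture}[Image-extension conjecture~\cite{KS}]\label{con:image}
There is a constant $c$ with the following property. If $S$ is a proper image
in a strongly connected synchronizing automaton with $n$ states, then for some
word $u$ with $|u|\le cn$ the set $Su^{-1}$ contains an image of cardinality
greater than $|S|$.
\end{conjecture}

They showed that $c$ would have to be at least $3/2$. Later Gonze and
Jungers~\cite{GJ} showed that a given image may be reachable only by
exponentially long words. That fact alone does not decide the conjecture,
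because $u$ has only to map some larger image \emph{into} $S$.

We show that Conjecture~\ref{con:image} is false. Our images are not even
$o(n^2)$-extendable, so it does not help to drop the requirement that
$Su^{-1}$ contain a larger image. The order $n^2$ cannot be increased without
refuting the \v{C}ern\'y conjecture: in a strongly connected automaton, every
non-empty proper subset is extended by a reset word followed by at most $n-1$
letters. Our results are lower bounds for a method. They do not improve the
known bounds on the reset length itself.

In Section~\ref{sec:large} we give a short counterexample over an alphabet of
size $n$. The main construction is in Section~\ref{sec:binary}. It uses two
letters and has hard images of $\varOmega(n)$ different cardinalities. In
Section~\ref{sec:most} we show that nearly all of the largest proper images
can be hard.

Both constructions borrow an idea from~\cite{KS}: a letter pours one part of
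the automaton into another, and one counts the states of a preimage that lie
in the receiving part. The use of adjacent transpositions to force quadratic
length goes back to Rystsov~\cite{Rystsov}, and cycles of coprime lengths are
a standard way to obtain sets that are reached only by long words.


\section{A Series over a Growing Alphabet}\label{sec:large}

For $m\ge 2$, let $\mathcal{T}_{2m}$ be the automaton with states
$q_1,\ldots,q_{2m}$ and letters $a_1,\ldots,a_{2m-1},b$. The letter $a_i$
exchanges $q_i$ with $q_{i+1}$ and fixes the other states, and
$$q_ib=\begin{cases}
q_i, & \text{ if $1\le i\le m$,}\\
q_{i-m}, & \text{ if $m<i\le 2m$.}
\end{cases}$$

\begin{proposition}\label{pro:large}
The automaton $\mathcal{T}_{2m}$ is strongly connected and synchronizing. For
$1\le k\le m$, the set $S_k=\{q_{m+1},\ldots,q_{m+k}\}$ is an image, and every
word extending it is longer than $k^2/8$.
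\end{proposition}
\begin{proof}
The letters $a_i$ generate the symmetric group, so the automaton is strongly
connected, and a set is an image whenever some set of the same size is one.
The set $D=Qb=\{q_1,\ldots,q_m\}$ has size $m$. For $2\le k\le m$, the letter
$b$ maps the $k$-element set $\{q_1,\ldots,q_{k-1},q_{m+1}\}$ onto a set of
size $k-1$. Hence all non-empty sets of size at most $m$ are images. In
particular, the automaton is synchronizing.

For $T\subseteq Q$, let $\varPhi(T)$ be the sum of $m+1-i$ over all
$q_i\in T\cap D$. Taking the preimage under $a_i$ changes $\varPhi$ by at most
one. Taking the preimage under $b$ does not change it, since
$Tb^{-1}\cap D=T\cap D$. Also $\varPhi(S_k)=0$.

A shortest word extending $S_k$ cannot begin with a permutation, so it has the
form $bv$. Let $r=|S_kv^{-1}\cap D|$. Then $2r=|S_k(bv)^{-1}|>k$, and so
$|v|\ge\varPhi(S_kv^{-1})\ge r(r+1)/2>k^2/8$.
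\qed
\end{proof}

This already refutes Conjecture~\ref{con:image}. It also shows that a
transitive permutation group, even the symmetric group, does not by itself
guarantee extending words of linear length.

The example relies on its large alphabet, as each permutation letter moves
only two states. The usual encoding of $n$ letters by two letters multiplies
the number of states by a factor of order $n$, which destroys the superlinear
bound. So the binary case needs a different mechanism.


\section{A Binary Series}\label{sec:binary}

Let $\ell\ge 2$, and let $3\le m_0<m_1<\cdots<m_{\ell-1}$ be pairwise coprime
odd integers. Put $m=m_0$ and $M=m_0+\cdots+m_{\ell-1}$. The automaton
$\mathcal{H}=\mathcal{H}(m_0,\ldots,m_{\ell-1})$ has $n=6M$ states, divided
into $\ell$ \emph{blocks} indexed modulo $\ell$. Block $i$ is the union of
$$H_i=\{h_{i,x}\mid 0\le x<4m_i\}\quad\text{and}\quad
G_i=\{g_{i,x}\mid 0\le x<2m_i\}.$$
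The letter $a$ increases the second index by one, modulo $4m_i$ in $H_i$ and
modulo $2m_i$ in $G_i$. Thus $a$ is a permutation with $2\ell$ cycles. The
letter $b$ is defined by
$$h_{i,x}b=\begin{cases}
g_{i+1,0}, & \text{ if $x=4m_i-1$,}\\
h_{i,\,x\bmod m_i}, & \text{ otherwise,}
\end{cases}\qquad
g_{i,x}b=\begin{cases}
g_{i,x}, & \text{ if $x<m_i$,}\\
h_{i,\,x-m_i}, & \text{ if $x\ge m_i$.}
\end{cases}$$

We call $h_{i,4m_i-1}$ the \emph{exit} of block $i$. For $0\le x<m_i$, the
\emph{column} $(i,x)$ consists of the six states of block $i$ whose second
index is congruent to $x$ modulo $m_i$. The letter $a$ permutes the columns,
and $b$ keeps every state other than an exit in its column. The image of $b$
is
$$R=Qb=\{h_{i,x},\,g_{i,x}\mid 0\le i<\ell,\ 0\le x<m_i\}.$$
It has $2M$ states, two in each column.

\begin{proposition}\label{pro:sync}
The automaton $\mathcal{H}$ is strongly connected and synchronizing.
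\end{proposition}
\begin{proof}
The sets $G_i$ and $H_i$ are cycles of $a$, and $b$ leads from $G_i$ to $H_i$
and from $H_i$ to $G_{i+1}$. This gives strong connectivity. We merge two
states $p,q$ by reducing each of the following cases to the earlier ones.

Suppose that $p$ and $q$ lie in one column of block $i$. A power of $a$ takes
them to the column $(i,0)$, which contains no exit. Then $b$ takes them into
$\{h_{i,0},g_{i,0}\}$, and $a^{m_i}b$ maps both of these states to $h_{i,0}$.

Suppose that $p$ lies in block $i$ and $q$ in block $j\ne i$. The length of
the cycle containing $p$ is coprime to $m_j$. Hence a power of $a$ takes $p$
to any prescribed state of its cycle and, at the same time, takes $q$ to the
column $(j,0)$. A following letter $b$ keeps $q$ in that column. In this way
we can move $p$ from $G_i$ to $H_i$ through $g_{i,m_i}$, and from $H_i$ to
$g_{i+1,0}$ through the exit. We repeat this until $p$ arrives at $g_{j,0}$.
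Both states are then in the column $(j,0)$.

Finally, suppose that $p$ and $q$ lie in different columns of block $i$. If
$p\in G_i$, we take it to $g_{i,m_i}$ by a power of $a$ and apply $b$. Now
either $q$ has left the block, or the states are still in different columns
of block $i$ and $p\in H_i$. If $p\in H_i$, we take it to the exit and apply
$b$. Then $p$ leaves the block and $q$ does not.
\qed
\end{proof}

\subsection{Bounding the Preimages}

The hard images will be subsets of $Ra^N$, for an $N$ at which the blocks are
out of phase. When a short word is read backwards from such a set, its last
letter $b$ causes a loss of linear size. The loss can be recovered only through
the exits, and each use of an exit costs at least $3m$ letters.

For $T\subseteq R$, let $X(T)$ be the set of columns $(i,x)$ with
$h_{i,x}\in T$, and let $Y(T)$ be the set of all columns that meet $T$. We
define
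$$\varPsi(T)=5\,|X(T)|+|Y(T)|.$$

\begin{lemma}\label{lem:step}
For every $T\subseteq R$ and every $t\ge 0$,
$$|Tb^{-1}|\le\varPsi(T)+\ell\qquad\text{and}\qquad
\varPsi(Tb^{-1}a^{-t}\cap R)\le\varPsi(T)+2\ell t/m.$$
\end{lemma}
\begin{proof}
Write $Tb^{-1}=K\cup E$, where $E$ consists of the exits in $Tb^{-1}$ and $K$
of the remaining states. A state $h_{i,x}\in T$ contributes at most five states
to $K$, namely at most four of $H_i$ and the state $g_{i,x+m_i}$. A state
$g_{i,x}\in T$ contributes only itself to $K$. Since $|E|\le\ell$, the first
inequality follows.

This description also shows that all states of $K$ lie in columns from $Y(T)$,
and that those belonging to the cycles $H_i$ lie in columns from $X(T)$. As $a$
permutes the columns and preserves each cycle, we get
$\varPsi(Ka^{-t}\cap R)\le\varPsi(T)$.

It remains to account for $E$. If $t<3m$, then $m_i\le 4m_i-1-t<4m_i$ for all
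$i$, so $Ea^{-t}$ is disjoint from $R$. If $t\ge 3m$, then each of the at most
$\ell$ states of $Ea^{-t}$ adds at most $6$ to $\varPsi$, and
$6\ell\le 2\ell t/m$.
\qed
\end{proof}

To evaluate $\varPsi$ at the first step we use the function
$$F(\theta)=5\max\{0,\,1-\dist(\theta,4\mathbb{Z})\}
+1-\dist(\theta,2\mathbb{Z}),\qquad\theta\in\mathbb{R}.$$
It has period $4$, takes the values $6,0,1,0$ at $0,1,2,3$, and is linear
between consecutive integers. Consequently $0\le F\le 6$, and for all $\theta$
and $\theta'$
\begin{equation}\label{eq:F}
|F(\theta)-F(\theta')|\le 6\,|\theta-\theta'|,\qquad
\sum_{i=0}^{3}F(\theta-i)=7.
\end{equation}
In particular, the mean of $F$ over a period is $7/4$. Both theorems below
rest on this mean being smaller than $2$, the number of states of $R$ in a
column.

\begin{lemma}\label{lem:preimage}
Let $S\subseteq Ra^N$, and let $u=vba^t$, where $v$ is any word. Then
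$$|Su^{-1}|\le\sum_{i=0}^{\ell-1}m_i\,F\Bigl(\frac{N-t}{m_i}\Bigr)
+\frac{2\ell\,|v|}{m}+\ell.$$
\end{lemma}
\begin{proof}
We may assume that $S=Ra^N$. Write $u=a^{t_k}b\cdots a^{t_1}ba^t$ with
$k\ge 1$, and put
$$T_1=Sa^{-t}\cap R,\qquad T_{j+1}=T_jb^{-1}a^{-t_j}\cap R\quad(1\le j<k).$$
Since $Zb^{-1}=(Z\cap R)b^{-1}$ for every set $Z$, and $a$ is a permutation,
we have $|Su^{-1}|=|T_kb^{-1}|$. By Lemma~\ref{lem:step},
$$|Su^{-1}|\le\varPsi(T_1)+2\ell\,|v|/m+\ell.$$

Now let $\tau=N-t$ and $0\le x<m_i$. Then $h_{i,x}\in T_1$ exactly when
$(x-\tau)\bmod 4m_i<m_i$, and $g_{i,x}\in T_1$ exactly when
$(x-\tau)\bmod 2m_i<m_i$. The first condition implies the second. Each
condition describes the intersection of two arcs of length $m_i$ on a cycle.
Thus block $i$ contributes $\max\{0,\,m_i-\dist(\tau,4m_i\mathbb{Z})\}$ columns
to $X(T_1)$, and $m_i-\dist(\tau,2m_i\mathbb{Z})$ columns to $Y(T_1)$. Its
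contribution to $\varPsi(T_1)$ is therefore $m_iF(\tau/m_i)$.
\qed
\end{proof}

\subsection{Hard Images of Many Cardinalities}

Let $m\ge 5$ be coprime to $6$. Then the numbers $m_i=m+2i$, for $i=0,1,2,3$,
are odd and pairwise coprime. The automaton
$\mathcal{H}_m=\mathcal{H}(m,m+2,m+4,m+6)$ has $n=24m+72$ states.

\begin{theorem}\label{thm:binary}
Let $N=(m^2-1)/2$ and $0\le j\le m$. In $\mathcal{H}_m$, the image
$S_j=Qb(ab)^ja^N$ has $8m+24-4j$ states, and every word extending it is longer
than
$$\frac{m\,(m-4j-198)}{72}.$$
\end{theorem}
\begin{proof}
By induction on $j$, the set $R(ab)^j$ is obtained from $R$ by deleting the
states $g_{i,x}$ with $x<j$. Indeed, $ab$ permutes the states of $R\cap H_i$,
maps $g_{i,x}$ to $g_{i,x+1}$ for $x<m_i-1$, and maps $g_{i,m_i-1}$ to
$h_{i,0}$. Hence $S_j\subseteq Ra^N$ and $|S_j|=2M-4j=8m+24-4j$.

Let $u$ extend $S_j$. Since $a$ is a permutation, $u=vba^t$ for some $v$ and
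$t$. Put $\theta=(N-t)/m$. As $2N=m^2-1$, we have
$$\frac{N-t}{m_i}-(\theta-i)=i-\frac{2i\,(N-t)}{m\,m_i}
=\frac{i\,(2im+1+2t)}{m\,m_i}.$$
Using~\eqref{eq:F}, $m_i\le m+6$ and $m\ge 5$, we obtain
\begin{align*}
\sum_{i=0}^{3}m_i\,F\Bigl(\frac{N-t}{m_i}\Bigr)
&\le\sum_{i=0}^{3}m_i\,F(\theta-i)+\frac{6}{m}\sum_{i=0}^{3}i\,(2im+1+2t)\\
&\le 7(m+6)+168+\frac{36+72t}{m}\ \le\ 7m+218+\frac{72t}{m}.
\end{align*}
Lemma~\ref{lem:preimage} now gives
$$8m+24-4j<|S_ju^{-1}|\le 7m+222+\frac{72t+8|v|}{m}
\le 7m+222+\frac{72\,|u|}{m},$$
and the bound follows.
\qed
\end{proof}

For a strongly connected synchronizing automaton, let $e(k)$ be the least $t$
such that all proper images of cardinality $k$ are $t$-extendable. An argument
that bounds every extension step by the worst case for its cardinality gives
at best the bound $\sum_k e(k)$ on the reset length.

\begin{corollary}\label{cor:cubic}
Conjecture~\ref{con:image} fails for binary automata. Moreover,
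$\sum_k e(k)=\varOmega(n^3)$ for the series $\mathcal{H}_m$.
\end{corollary}
\begin{proof}
For $0\le j\le m/8$, the images $S_j$ have distinct cardinalities, and every
word extending one of them is longer than $m(m-396)/144$. A word as in
Conjecture~\ref{con:image} would extend $S_j$.
\qed
\end{proof}


\section{Most of the Largest Images}\label{sec:most}

One might hope that hard images are exceptional, so that the conjecture would
hold for a typical image of each cardinality. With more blocks, the same
construction rules this out. In $\mathcal{H}$, every word containing $b$ maps
$Q$ into some $Ra^N$. Hence the largest proper images are exactly the sets
$Ra^N$. They are pairwise distinct for $0\le N<4m_0\cdots m_{\ell-1}$, because
$Ra^N\cap H_i$ determines $N$ modulo $4m_i$, and this upper limit is the order
of $a$.

\begin{theorem}\label{thm:most}
For every $\varepsilon>0$ there are $c>0$ and strongly connected synchronizing
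binary automata, with arbitrarily large numbers $n$ of states, in which at most
an $\varepsilon$-fraction of the largest proper images are $cn^2$-extendable.
\end{theorem}
\begin{proof}
Fix $\ell\ge 2$ with $800\,e^{-\ell/7200}\le\varepsilon$. Put
$D=2\,(\ell-1)!$, $d=(\ell-1)D$ and $\gamma=1/(200d)$. Let $m\equiv 1\pmod D$
be large, and let $m_i=m+iD$. These numbers are odd. A prime dividing two of
them would divide $(j-i)D$ for some $0\le i<j<\ell$, and hence would divide
$D$. This is impossible, as $m_i\equiv 1\pmod D$. So
$\mathcal{H}(m_0,\ldots,m_{\ell-1})$ is defined, and by
Proposition~\ref{pro:sync} it is strongly connected and synchronizing.

Choose $N$ uniformly modulo $4m_0\cdots m_{\ell-1}$, and condition on its
residue modulo $4$. By the Chinese remainder theorem, the numbers
$\theta_i=N/m_i$, taken modulo $4$, are then independent. Each of them is
uniform on $m_i$ equally spaced points of $\mathbb{R}/4\mathbb{Z}$.
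By~\eqref{eq:F}, for every real $s$ the expectation of $F(\theta_i-s)$ is at
most $7/4+24/m$.

Hoeffding's inequality~\cite{Hoeffding} says that a sum of $\ell$ independent
variables with values in $[0,6]$ exceeds its expectation by $\lambda$ or more
with probability at most $e^{-2\lambda^2/(36\ell)}$. We apply it with
$\lambda=\ell/20$. With probability at least $1-\varepsilon$, we have
\begin{equation}\label{eq:good}
\sum_{i=0}^{\ell-1}F(\theta_i-s)\le\ell\,(1.8+24/m)
\qquad\text{for all }
s\in\Bigl\{0,\tfrac{1}{200},\ldots,\tfrac{799}{200}\Bigr\}.
\end{equation}

Suppose that $N$ satisfies~\eqref{eq:good}, and let $S=Ra^N$. Powers of $a$ do
not extend $S$, so consider a word $u=vba^t$ with $|u|\le\gamma m^2$. Choose
$s$ from the list in~\eqref{eq:good} within $1/200$ of $t/m$ modulo $4$. Since
$|t/m_i-t/m|\le td/m^2\le 1/200$, each number $(N-t)/m_i$ is within $1/100$ of
$\theta_i-s$ modulo $4$. By Lemma~\ref{lem:preimage} and~\eqref{eq:F},
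$$|Su^{-1}|\le(m+d)\,\ell\,(1.86+24/m)+2\ell\gamma m+\ell.$$
Here $2\gamma\le 0.01$, while $\ell$ and $d$ are fixed. For large $m$ the
right-hand side is therefore less than $2\ell m\le 2M=|S|$. Thus $S$ is not
$\gamma m^2$-extendable. Finally, $n=6M\le 7\ell m$ for large $m$, so we may
take $c=\gamma/(49\ell^2)$.
\qed
\end{proof}

Two ways of using the extension method are not excluded by our examples. One
is to choose the chain of subsets so that it avoids the hard ones. The other is
to allow a word of length $O(kn)$ whenever it adds $k$ states, for the long
words in our series can add a linear number of states at once. Whether either
can be carried out in every strongly connected synchronizing automaton remains
open, and a positive answer would give a quadratic bound on the reset length.

\end{document}
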